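\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}

\title{Wheeler Bisimulations via Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wheeler automata carry a total order on their states that allows them to be
compressed and indexed. Cotumaccio (CONCUR 2026) adapted bisimulations to this
order and proved that each of the resulting equivalence classes has a unique
minimal element. He also showed that this element is computable in linear time,
that it is the minimal Wheeler DFA when the input is deterministic, and that the
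equivalence is decidable in linear time. We give a short, self-contained proof of
all four statements. Two closure rules tell us where to cut the list of states.
Merging the states between consecutive cuts preserves behavior by construction,
and one induction shows that no Wheeler bisimulation relates a state to both sides
of a cut. This induction yields both the uniqueness of the minimal automaton and
the optimality of the algorithm.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Two NFAs of minimum size for the same language need not be isomorphic.
\emph{Bisimilarity}, which goes back to Milner and Park~\cite{milner,park}, is a
finer equivalence without this defect: each bisimilarity class has a single
smallest member up to isomorphism~\cite{kozen}. For an NFA with $n$ states and $m$
edges, partition refinement finds this member in $O(m\log n)$
time~\cite{paigetarjan,valmari}.

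A \emph{Wheeler automaton}~\cite{gagie,prefixsorting} comes with a total order on
its states that is compatible with its edges. The order is what makes succinct
storage and fast pattern matching possible, and ordinary minimization can destroy
it. Minimization within the class of Wheeler automata has therefore been studied in
its own right.
\begin{itemize}
\item Alanko, D'Agostino, Policriti and Prezza~\cite{prefixsorting,languages}
proved that the minimal Wheeler DFA of a language is unique.
\item Alanko, Cotumaccio and Prezza~\cite{lineardfa} minimized Wheeler DFAs in
linear time by a graph search on the borders between consecutive states.
\item Cotumaccio~\cite{cotumaccio} treated the non-deterministic case. He showed
that an ordinary bisimilarity class can contain non-isomorphic smallest Wheeler
NFAs, and he introduced \emph{Wheeler bisimulations} to restore uniqueness.
\end{itemize}
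Related recent work concerns determinization~\cite{bille} and the construction of
the minimal Wheeler DFA from an ordinary DFA~\cite{becker}.

\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{cotumaccio}. The computational
assumptions are those of that paper: the order on the states is part of the input,
and sorting the edge labels takes linear time.

\begin{theorem}[Cotumaccio~\cite{cotumaccio}]\label{thm:main}
For every Wheeler NFA $\A$, the following hold.
\begin{enumerate}
\item Among the Wheeler NFAs that are Wheeler bisimilar to $\A$, exactly one (up to
isomorphism) has the fewest states. Call it $\A_*$.
\item $\A_*$ is computable from $\A$ in linear time.
\item If $\A$ is deterministic, then $\A_*$ is the unique minimal Wheeler DFA for
the language of $\A$.
\item Given a second Wheeler NFA $\A'$, one can test in linear time whether $\A$
and $\A'$ are Wheeler bisimilar.
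\end{enumerate}
\end{theorem}

The proof in~\cite{cotumaccio}, the only earlier one we know of, has two stages.
The first establishes uniqueness. It shows that reflexive Wheeler bisimulations on
an automaton are closed under union, that the largest one is a convex equivalence,
that the quotient admits only the trivial one, and that Wheeler bisimilar automata
consequently have isomorphic quotients. The second stage gives an algorithm that
propagates marks along the smallest and largest edges \emph{entering} each state.
Two further case analyses show that it marks neither too much nor too little.

We instead \emph{define} $\A_*$ by a propagation rule, and we state the rule in
terms of all the edges \emph{leaving} two consecutive states
(Definition~\ref{def:cuts}). This removes most of the work in both stages.
\begin{itemize}
\item That the quotient map is a bisimulation can be read off the rule
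(Lemma~\ref{lem:quotient}). This replaces the longest case analysis
in~\cite{cotumaccio}.
\item A single induction, with no extremal edges, shows that the cuts are respected
by Wheeler bisimulations from \emph{any} automaton (Lemma~\ref{lem:key}). Minimality
and uniqueness follow directly, so the theory of the first stage is not needed. Its
largest bisimulation comes out as a by-product (Remark~\ref{rem:maximum}).
\item Although the rule looks at all outgoing edges, each cut can trigger it at most
twice (Lemma~\ref{lem:sparse}), which gives linear time.
\end{itemize}

Several ingredients are borrowed. Marking borders by a graph search, starting from
those where finality or the outgoing labels change, is the idea
of~\cite{lineardfa}, and it was carried over to NFAs in~\cite{cotumaccio}. From the
latter we also take the check that a quotient by intervals satisfies the Wheeler
axioms, the comparison of quotients in item~4, and the classical
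relation~\cite{engelfriet} used for item~3. Describing a minimal system as one onto
which all equivalent systems map is standard in coalgebra~\cite{rutten}. None of our
proofs depends on a result of these papers.

Sections~\ref{sec:preliminaries}--\ref{sec:bisimulations} contain the definitions.
Section~\ref{sec:minimality} proves items~1 and~3 of Theorem~\ref{thm:main},
Section~\ref{sec:algorithms} proves items~2 and~4, and
Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Relations}

For a relation $R\subseteq X\times Y$ and a set $C\subseteq X$, we write $R(C)$ for
the set of elements of $Y$ related to some element of $C$, and $R(x)$ for
$R(\{x\})$. The inverse of $R$ is $R^{-1}$, and $R'\circ R$ means $R$ followed by
$R'$. Functions are regarded as relations.

\subsection{Convexity}

A subset $C$ of a totally ordered set is \emph{convex} if it contains every element
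lying between two of its elements. A function $f$ between totally ordered sets is
\emph{monotone} if $x\le y$ implies $f(x)\le f(y)$, or equivalently, if $f(x)<f(y)$
implies $x<y$.

\begin{lemma}\label{lem:monotone}
Images and preimages of convex sets under a monotone surjection are convex.
\end{lemma}

\begin{proof}
For preimages, $x\le y\le z$ gives $f(x)\le f(y)\le f(z)$. For images, an element
strictly between $f(x)$ and $f(z)$ is $f(y)$ for some $y$, and then $y$ lies between
$x$ and $z$.
\end{proof}

\subsection{Automata}

An NFA over a finite alphabet $\Sigma$ is a tuple $\A=(Q,E,s,F)$ with a finite set
of states $Q$, edges $E\subseteq Q\times Q\times\Sigma$, initial state $s$ and final
states $F$. The set of \emph{$a$-successors} of $u$ is
$\delta(u,a)=\{v\mid (u,v,a)\in E\}$. The NFA is a DFA if all these sets have at
most one element. As in~\cite{cotumaccio}, every state is assumed to lie on a walk
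from $s$ to a final state; in particular, $|Q|\le|E|+1$. \emph{Minimal} always means
having the fewest states. The components of $\A'$ and $\A_*$ are written
$Q',\delta',\dots$ and $Q_*,\delta_*,\dots$.

\section{Wheeler Automata}\label{sec:wheeler}

Fix a total order $\preceq$ on $\Sigma$. Strings are ordered
\emph{co-lexicographically}: the empty string $\epsilon$ comes first, and
$\alpha a\prec\beta b$ if $a\prec b$, or if $a=b$ and $\alpha\prec\beta$. When the
states are totally ordered, we order pairs lexicographically: $(a,u)\le(b,u')$ if
$a\prec b$, or if $a=b$ and $u\le u'$.

\begin{definition}
A \emph{Wheeler NFA} is an NFA together with a total order on its states in which
$s$ comes first and, for all edges $(u,v,a)$ and $(u',v',b)$,
\begin{equation}\label{eq:W}\tag{W}
v<v'\quad\Longrightarrow\quad (a,u)\le(b,u').
\end{equation}
A \emph{Wheeler DFA} is a deterministic Wheeler NFA.
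\end{definition}

Condition~\eqref{eq:W} is the conjunction of Axioms~2 and~3 of~\cite{cotumaccio}. As
in that paper, and unlike in~\cite{lineardfa}, edges may enter $s$, and edges with
different labels may enter the same state.

From now on we name each state by its rank, so that $Q=\{1,\dots,n\}$ and $s=1$. Two
Wheeler NFAs are then \emph{equal} exactly when there is an order-preserving
isomorphism between them.

\section{Wheeler Bisimulations}\label{sec:bisimulations}

\begin{definition}[\cite{cotumaccio}]
Let $\A'$ and $\A$ be Wheeler NFAs. A \emph{bisimulation} from $\A'$ to $\A$ is a
relation $R\subseteq Q'\times Q$ that relates the initial states and satisfies the
following for all $(x,u)\in R$ and $a\in\Sigma$:
\begin{itemize}
\item $x$ is final if and only if $u$ is final;
\item each $a$-successor of $x$ is related to some $a$-successor of $u$, and each
$a$-successor of $u$ is related to some $a$-successor of $x$.
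\end{itemize}
It is a \emph{Wheeler bisimulation} if, in addition, both $R$ and $R^{-1}$ send
convex sets to convex sets. If such a relation exists, $\A'$ and $\A$ are
\emph{Wheeler bisimilar}.
\end{definition}

All these conditions hold for the identity and are preserved by inversion and
composition. Hence inverses and compositions of Wheeler bisimulations are Wheeler
bisimulations, and Wheeler bisimilarity is an equivalence relation. Moreover, a
bisimulation matches any walk from one initial state, edge by edge, with an equally
labeled walk from the other. Hence bisimilar automata accept the same language, and
every state of either automaton is related to some state of the other. We use these
facts freely.

\section{Minimality}\label{sec:minimality}

Fix a Wheeler NFA $\A$ with states $1,\dots,n$. A \emph{border} is an integer $i$
with $1\le i<n$, pictured as the gap between states $i$ and $i+1$. A set of states
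\emph{straddles} the border $i$ if it contains states $v$ and $w$ with $v\le i<w$.
For a border $i$ and a character $a$, put
\[
S(i,a)=\delta(i,a)\cup\delta(i+1,a).
\]
The \emph{type} of a state records whether it is final and which characters label
its outgoing edges. States related by a bisimulation have the same type.

\begin{definition}\label{def:cuts}
The \emph{cuts} of $\A$ form the smallest set of borders closed under two rules.
\begin{itemize}
\item (Rule~1) If states $i$ and $i+1$ have different types, then $i$ is a cut.
\item (Rule~2) If $S(i,a)$ straddles a cut for some $a\in\Sigma$, then $i$ is a cut.
\end{itemize}
The cuts divide $Q$ into intervals, called \emph{blocks}, which we number
$1,\dots,n_*$ from left to right. Let $\pi(u)$ be the number of the block containing
$u$, and define $\A_*=(Q_*,E_*,1,F_*)$ by
\[
Q_*=\{1,\dots,n_*\},\qquad
E_*=\{(\pi(u),\pi(v),a)\mid(u,v,a)\in E\},\qquad
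F_*=\pi(F).
\]
\end{definition}

Thus $\pi\colon Q\to Q_*$ is a monotone surjection, and it is constant on every set
that straddles no cut.

\begin{example}
Take $n=6$ and $F=\{6\}$, and let the nonempty successor sets be
$\delta(1,a)=\{2,3,4\}$, $\delta(2,b)=\delta(3,b)=\{5\}$, $\delta(4,b)=\{5,6\}$ and
$\delta(5,c)=\{6\}$, where $a\prec b\prec c$. Rule~1 gives the cuts $1$, $4$
and~$5$. Rule~2 adds the cut $3$, because $S(3,b)=\{5,6\}$ straddles~$5$. No rule
applies to the border $2$, so $\A_*$ is obtained by merging states $2$ and~$3$.
\end{example}

We first check that the states of a block can be merged.

\begin{lemma}\label{lem:quotient}
$\A_*$ is a Wheeler NFA, and $\pi$ is a Wheeler bisimulation from $\A$ to $\A_*$. If
$\A$ is deterministic, so is $\A_*$.
\end{lemma}

\begin{proof}
Since $\pi$ is onto and maps accepting walks to accepting walks, every state of
$\A_*$ lies on an accepting walk. If $(u,v,a),(u',v',b)\in E$ and $\pi(v)<\pi(v')$,
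then $v<v'$, so $(a,u)\le(b,u')$, and so $(a,\pi(u))\le(b,\pi(u'))$. Thus $\A_*$ is
a Wheeler NFA.

Let $i$ be a border that is not a cut. By Rule~1, states $i$ and $i+1$ agree on
finality, and $\delta(i,a)$ and $\delta(i+1,a)$ are both empty or both nonempty. By
Rule~2, $\pi$ is constant on the union of these two sets. Hence
$\pi(\delta(i,a))=\pi(\delta(i+1,a))$. It follows that the finality of a state $u$
and the set $\pi(\delta(u,a))$ depend only on the block of $u$. Therefore
\[
\pi(u)\in F_*\iff u\in F,
\qquad\text{and}\qquad
\delta_*(\pi(u),a)=\pi(\delta(u,a)).
\]
Together with $\pi(1)=1$, this says that $\pi$ is a bisimulation. It is a Wheeler
bisimulation by Lemma~\ref{lem:monotone}. The last equality also shows that
determinism is preserved.
\end{proof}

The next lemma is the main step. It says that no cut can be avoided, even by passing
to another automaton.

\begin{lemma}\label{lem:key}
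Let $R$ be a Wheeler bisimulation from a Wheeler NFA $\A'$ to $\A$. Then no set
$R(x)$, with $x\in Q'$, straddles a cut of $\A$.
\end{lemma}

\begin{proof}
Generate the cuts one at a time by the two rules, and suppose that $i$ is the first
one to be straddled by some $R(x)$. Being convex, $R(x)$ contains both $i$ and
$i+1$. These states then have the type of $x$, so $i$ was generated by Rule~2. That
is, some $S(i,a)$ contains states $v\le j<w$, where $j$ is a cut generated
before~$i$.

Since $x$ is related to both $i$ and $i+1$, it has $a$-successors $y$ and $z$ with
$v\in R(y)$ and $w\in R(z)$. Neither $R(y)$ nor $R(z)$ straddles $j$, so
\[
R(y)\subseteq\{1,\dots,j\}\qquad\text{and}\qquad R(z)\subseteq\{j+1,\dots,n\}.
\]
Now match the edge $(x,y,a)$ from state $i+1$, and the edge $(x,z,a)$ from
state~$i$. We obtain edges $(i+1,v',a)$ and $(i,w',a)$ of $\A$ with $v'\le j<w'$.
By~\eqref{eq:W}, $i+1\le i$, which is absurd.
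\end{proof}

\begin{theorem}\label{thm:unique}
Let $R$ be a Wheeler bisimulation from a Wheeler NFA $\A'$ to $\A$. Then
$\pi\circ R$ is a monotone surjection from $Q'$ to $Q_*$. In particular
$|Q'|\ge|Q_*|$, and if $|Q'|=|Q_*|$, then $\A'=\A_*$.
\end{theorem}

\begin{proof}
Each $R(x)$ is nonempty and, by Lemma~\ref{lem:key}, lies in one block. So
$f=\pi\circ R$ is a function. It is a Wheeler bisimulation from $\A'$ to $\A_*$ by
Lemma~\ref{lem:quotient}, and hence it is surjective. For $y\in Q'$, the set
$f^{-1}(\{1,\dots,f(y)\})$ is convex and contains $1$ and $y$, so it contains every
$x\le y$. Thus $f$ is monotone.

If $|Q'|=|Q_*|$, the monotone surjection $f$ is the identity. Since it is a
bisimulation, $\A'$ and $\A_*$ have the same edges and the same final states.
\end{proof}

By Lemma~\ref{lem:quotient} and Theorem~\ref{thm:unique}, $\A_*$ is the only minimal
member of the Wheeler bisimilarity class of $\A$. This is item~1 of
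Theorem~\ref{thm:main}. In particular, $\A_*$ belongs to that class and is
determined by it, which gives the following.

\begin{corollary}\label{cor:canonical}
Two Wheeler NFAs $\A$ and $\A'$ are Wheeler bisimilar if and only if $\A_*=\A'_*$.
\end{corollary}

\begin{remark}\label{rem:maximum}
Let $R$ be any Wheeler bisimulation from $\A$ to itself. By
Theorem~\ref{thm:unique}, applied to $R\circ\pi^{-1}$, the relation
$\pi\circ R\circ\pi^{-1}$ is the identity on $Q_*$. So $R$ only relates states of
the same block. Hence $\pi^{-1}\circ\pi$ is the largest Wheeler bisimulation from
$\A$ to itself, and $\A_*$ is the quotient constructed in~\cite{cotumaccio}. No
reflexivity assumption on $R$ is needed.
\end{remark}

We turn to item~3.

\begin{corollary}\label{cor:dfa}
If $\A$ is a Wheeler DFA accepting $\Lang$, then $\A_*$ is the only minimal Wheeler
DFA accepting $\Lang$.
\end{corollary}

\begin{proof}
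By Lemma~\ref{lem:quotient}, $\A_*$ is a Wheeler DFA accepting $\Lang$. By
Theorem~\ref{thm:unique}, it suffices to find a Wheeler bisimulation to $\A$ from an
arbitrary Wheeler DFA $\A'$ accepting $\Lang$.

Let $P$ be the set of prefixes of strings in $\Lang$, ordered co-lexicographically.
Since every state lies on an accepting walk, $P$ is the set of strings that $\A$ can
read from its initial state, and the map $g\colon P\to Q$ that sends a string to the
state it reaches is surjective.

It is well known that $g$ is monotone~\cite{languages}; here is the argument. Assume
$g(\alpha)<g(\beta)$, so that $\beta\ne\epsilon$. We show $\alpha\prec\beta$ by
induction on $|\alpha|$, the case $\alpha=\epsilon$ being clear. Write
$\alpha=\alpha_0a$ and $\beta=\beta_0b$. By~\eqref{eq:W} we have
$(a,g(\alpha_0))\le(b,g(\beta_0))$, and determinism excludes equality. So either
$a\prec b$, or $a=b$ and, by induction, $\alpha_0\prec\beta_0$. In both cases
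$\alpha\prec\beta$.

Define the monotone surjection $g'\colon P\to Q'$ in the same way, and let
\[
R=g\circ(g')^{-1}=\{(g'(\alpha),g(\alpha))\mid\alpha\in P\}.
\]
Taking $\alpha=\epsilon$ relates the initial states. In either automaton, the state
reached by $\alpha$ is final exactly when $\alpha\in\Lang$. It has an $a$-successor
exactly when $\alpha a\in P$, and that successor is the state reached by $\alpha a$.
So $R$ is a bisimulation. By Lemma~\ref{lem:monotone}, both $R$ and
$R^{-1}=g'\circ g^{-1}$ send convex sets to convex sets.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

Definition~\ref{def:cuts} describes a reachability problem. Let $G$ be the directed
multigraph on the borders with one arc $j\to i$ for each character $a$ such that
$S(i,a)$ straddles $j$. The cuts are exactly the vertices of $G$ reachable from the
borders given by Rule~1. The next lemma shows that $G$ is sparse.

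\begin{lemma}\label{lem:sparse}
At most two arcs of $G$ leave each border $j$.
\end{lemma}

\begin{proof}
Suppose that some arc leaves $j$, and let $(a,i)$ be the least pair such that
$S(i,a)$ straddles $j$. Let $S(k,b)$ also straddle $j$. Then there are edges
$(u,v,b)$ and $(u',w,a)$ with $u\in\{k,k+1\}$, $u'\in\{i,i+1\}$ and $v\le j<w$.
By~\eqref{eq:W},
\[
(a,i)\le(b,k)\le(b,u)\le(a,u')\le(a,i+1).
\]
So $(b,k)$ is either $(a,i)$ or $(a,i+1)$.
\end{proof}

We can now prove items~2 and~4, which completes the proof of
Theorem~\ref{thm:main}. Write $|\A|=|Q|+|E|$, and recall that $|\A|\le 2|E|+1$.

\begin{theorem}\label{thm:time}
$\A_*$ can be computed in $O(|\A|)$ time. Whether $\A$ and $\A'$ are Wheeler
bisimilar can be decided in $O(|\A|+|\A'|)$ time.
\end{theorem}

\begin{proof}
We compute $\A_*$ in four steps, each taking linear time.
\begin{enumerate}
\item Sort the labels, and use their ranks to radix sort the edges $(u,v,a)$ by the
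key $(a,u,v)$. Each nonempty $\delta(u,a)$ is now a sorted run of the list, directly
followed by $\delta(u+1,a)$ if that set is nonempty.
\item Each nonempty $S(i,a)$ is formed by one run or by two adjacent runs, and each
run is used at most twice. So one scan lists the pairs $(a,i)$ with
$S(i,a)\ne\emptyset$, along with $\min S(i,a)$ and $\max S(i,a)$. For each such
pair, create the arcs $j\to i$ with $\min S(i,a)\le j<\max S(i,a)$. This builds $G$,
and it creates fewer than $2n$ arcs by Lemma~\ref{lem:sparse}.
\item Rule~1 applies to $i$ exactly when states $i$ and $i+1$ disagree on finality
or some $S(i,a)$ was formed by a single run. Search $G$ from these borders to find
the cuts, and compute $\pi$ in one pass over the states.
\item Apply $\pi$ to $F$ and to the endpoints of all edges. Sort the resulting edges
as in step~1 and delete repetitions.
\end{enumerate}
The output consists of $n_*$, the bit vector of $F_*$ and the sorted list $E_*$. To
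decide whether $\A$ and $\A'$ are Wheeler bisimilar, compute $\A_*$ and $\A'_*$ and
compare the two outputs entry by entry. This is correct by
Corollary~\ref{cor:canonical}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

Both uniqueness and linear time come from the fact that the edges of a Wheeler
automaton cannot cross. In Lemma~\ref{lem:key} this prevents two consecutive states
from each having $a$-successors on both sides of a border, and in
Lemma~\ref{lem:sparse} it limits how many borders one cut can affect.

The proof of Lemma~\ref{lem:key} matches edges in both directions, first from $\A$
to $\A'$ and then back. It would be interesting to know whether one-sided notions,
such as the Wheeler simulations proposed in~\cite{cotumaccio}, also admit a
description by cuts.

\begin{thebibliography}{99}

\bibitem{lineardfa}
J.~Alanko, N.~Cotumaccio and N.~Prezza.
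Linear-time minimization of Wheeler DFAs.
In \emph{Data Compression Conference (DCC)}, 2022. arXiv:2111.02480.

\bibitem{prefixsorting}
J.~Alanko, G.~D'Agostino, A.~Policriti and N.~Prezza.
Regular languages meet prefix sorting.
In \emph{SODA 2020}, pages 911--930.

\bibitem{languages}
J.~Alanko, G.~D'Agostino, A.~Policriti and N.~Prezza.
Wheeler languages.
\emph{Information and Computation}, 281, 2021. arXiv:2002.10303.

\bibitem{becker}
R.~Becker, D.~Cenzato, N.~Prezza and D.~Puttini.
On computing minimum Wheeler DFA from their language.
arXiv:2607.07563, 2026.

\bibitem{bille}
P.~Bille, I.~L.~G{\o}rtz, M.~P\'erez-L\'opez and S.~R.~Tarnow.
Tighter bounds for Wheeler determinization.
arXiv:2607.01007, 2026.

\bibitem{cotumaccio}
N.~Cotumaccio.
Wheeler bisimulations.
In \emph{CONCUR 2026}, volume 391 of LIPIcs, 2026.

\bibitem{engelfriet}
J.~Engelfriet.
Determinacy $\to$ (observation equivalence $=$ trace equivalence).
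\emph{Theoretical Computer Science}, 36:21--25, 1985.

\bibitem{gagie}
T.~Gagie, G.~Manzini and J.~Sir\'en.
Wheeler graphs: A framework for BWT-based data structures.
\emph{Theoretical Computer Science}, 698:67--78, 2017.

\bibitem{kozen}
D.~C.~Kozen.
\emph{Automata and Computability}. Springer, 1997.

\bibitem{milner}
R.~Milner.
\emph{A Calculus of Communicating Systems}. Volume 92 of LNCS, Springer, 1980.

\bibitem{paigetarjan}
R.~Paige and R.~E.~Tarjan.
Three partition refinement algorithms.
\emph{SIAM Journal on Computing}, 16(6):973--989, 1987.

\bibitem{park}
D.~Park.
Concurrency and automata on infinite sequences.
In \emph{Theoretical Computer Science}, volume 104 of LNCS, pages 167--183, 1981.

\bibitem{rutten}
J.~J.~M.~M.~Rutten.
Universal coalgebra: a theory of systems.
\emph{Theoretical Computer Science}, 249(1):3--80, 2000.

\bibitem{valmari}
A.~Valmari.
Simple bisimilarity minimization in $O(m\log n)$ time.
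\emph{Fundamenta Informaticae}, 105(3):319--339, 2010.

\end{thebibliography}

\end{document}
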